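# Activation Patterns Determine the Conservation Laws of Deep ReLU Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gradient flow conserves the balance between the incoming and outgoing weights of each hidden neuron, whatever the data. Marcotte, Gribonval and Peyré asked whether networks with more than two layers conserve anything else. We answer this question by computing the tangent spaces to the orbits of the model's gradient fields. For a fully connected ReLU network with biases, of any depth and widths, we find all local conservation laws at almost every parameter that represents a non-constant function. They are the functions of two families read off from the activation patterns: the parameters that are never used, and the balance matrices of neurons that are always used together. In particular, every polynomial law is a polynomial in the classical ones. For deep linear networks, the balance matrices are complete whenever there are biases. Without biases, they are complete unless two layers of width one enclose a run of at least two wider layers.

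**Keywords:** conservation laws; gradient flow; ReLU networks; deep linear networks; geometric control theory.

## 1. Introduction

The path that a neural network follows during training depends on its data, but some functions of the parameters stay constant along every such path. The best known are the balance matrices of linear networks and the neuron-wise balances of ReLU networks [1, 3, 15, 18]. They underlie many results on convergence and implicit bias, so it matters whether the list is complete.

Marcotte, Gribonval and Peyré [10] made this question precise and related it to the Lie algebra generated by the model's gradients. They proved completeness for two layers and left greater depth open, for both linear and ReLU networks. Later work settled single convolutional, attention and other blocks [11, 17]. Nguyen and Montúfar [13] treated deep polynomial networks and bounded the number of laws of square deep linear networks. For deep ReLU networks, Marcotte, Peyré and Gribonval [12] proved completeness for the path-lifting, a model in which every path can be driven independently. This determines the laws of the network itself only where its gradients span those of the path-lifting. Grillo and Montúfar [7] constructed an open set of identifiable parameters when the input and hidden widths are at least two. On other open sets, hidden symmetries make the span smaller [6]. For three-layer networks, some of these symmetries are known to produce new local laws while others do not [4].

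The remaining difficulty is that the gradients of a deep network may span only a small part of the space that training can explore. The rest is reached through Lie brackets of unbounded order. Our approach comes from Zhao, Luo and Zhang [19], who study invariant manifolds as orbits of the family of model gradients. For two-layer networks with analytic activations, they use the facts that the Lie algebra acts on all neurons by the same rule and that its rank can be computed at a convenient parameter. In a deep network that rule depends on the other layers, so we follow it while inserting one small neuron at a time. The outcome is:

**Beyond the neuron-wise balances, the only laws come from unused parameters and from neurons that always switch together.**

Our main results are the following.

- **Neuron insertion (Theorem 3.7).** A rank condition in one narrow network determines the generic Lie closure of all wider networks.
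- **Deep linear networks (Theorems 4.2 and 4.5).** We decide completeness and find the generic orbit dimension for all depths and widths, with and without biases.
- **Deep ReLU networks (Theorem 5.5).** We list all local laws at almost every parameter with a non-constant output function. Neither identifiability nor a width condition is assumed.
- **The classical laws (Corollary 5.6).** We give a necessary and sufficient condition for their local completeness, and show that they generate all polynomial laws.

## 2. Preliminary

### 2.1 Problem setting

**Definition 2.1 (networks).** Fix $L\ge2$ and widths $n_0,\dots,n_L\ge1$. For $\theta=(W_l,b_l)_{l=1}^L\in\mathbb R^M$, put
$$a_0=x,\qquad a_l=\sigma(W_la_{l-1}+b_l),\qquad F(\theta)(x)=W_La_{L-1}+b_L .$$
The network is a **ReLU network** if $\sigma=\max(0,\cdot)$ and an **affine network** if $\sigma=\mathrm{id}$. An affine network with the biases removed is a **linear network**. Input and output neurons are called **terminal**.

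**Definition 2.2 (conservation law).** A $C^1$ function $h$ on an open set is a **conservation law** if $\nabla h(\theta)\perp\nabla_\theta F_k(\theta)(x)$ for all $\theta$, all $k$, and all $x$ such that $F(\cdot)(x)$ is $C^2$ near $\theta$. A map $H$ is **complete at $\theta$** if its components are laws near $\theta$ and every law is, near $\theta$, a $C^1$ function of $H$.

This is equivalent to conservation under gradient flow for every dataset, for the square loss or any $C^2$ loss with $\operatorname{span}_y\nabla_z\ell(z,y)=\mathbb R^{n_L}$ for all $z$ [10, Section 2]. The **balance matrices** are
$$\Delta_l=W_lW_l^\top+b_lb_l^\top-W_{l+1}^\top W_{l+1},\qquad 1\le l<L.$$
All their entries are laws of affine and linear networks. Their diagonal entries $\kappa_i$, one for each hidden neuron, are the **classical laws** of ReLU networks.

### 2.2 Orbit

For a family $\mathcal F$ of analytic vector fields, $\mathrm{Lie}_\theta(\mathcal F)$ denotes the values at $\theta$ of the Lie algebra that it generates. This space does not grow if we add combinations of the fields with analytic coefficients. A **first integral** is a function annihilated by $\mathcal F$. **Generic** means outside a proper algebraic subset.

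**Theorem 2.3 (Hermann–Nagano [8, Chapter 2]).** *Every orbit of $\mathcal F$ is an immersed submanifold whose tangent space at $\theta$ is $\mathrm{Lie}_\theta(\mathcal F)$.*

**Lemma 2.4 (orbit criterion).** *Let $\mathcal F$ be polynomial, and let $H$ be a polynomial map annihilated by $\mathcal F$. If $\mathrm{Lie}_\theta(\mathcal F)=\ker DH(\theta)$ at one point, then this holds generically. In that case, near a generic point, every $C^1$ or analytic first integral is a function of $H$ with the same regularity.*

*Proof.* The left side is always contained in the right. Its dimension is generically maximal, while that of the right is generically minimal. Near a generic point, the rank theorem turns the level sets of $H$ into parallel slices of a cube. By Theorem 2.3, the orbits within the cube are open in the slices, hence equal to them. First integrals are constant on orbits. ∎

By Frobenius' theorem, any polynomial family has $M-\dim\mathrm{Lie}_\theta(\mathcal F)$ independent analytic first integrals near a generic $\theta$.

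Call a polynomial field $T$ **available** if $T(\theta)\in\mathrm{Lie}_\theta(\mathcal F)$ generically. To prove availability, it suffices to show that $Th(\theta)=0$ for all $\theta$ in some nonempty open set and all analytic first integrals $h$ near $\theta$. Brackets of available fields are available.

## 3. Neuron Insertion and Its Framework

We first describe how a vector field acts on infinitesimal neurons (Lemma 3.3). We then formulate a rank condition that survives the insertion of a neuron (Lemma 3.6). Iterating it gives Theorem 3.7.

### 3.1 Block networks and test neurons

**Definition 3.1 (block network).** Take a finite graph whose vertices, called **types**, lie in layers $0,\dots,L$, and whose arrows go from one layer to the next. A terminal type contains one neuron, and a hidden type $C$ contains $d_C$ neurons. There is one weight for each pair of neurons along an arrow. Either all hidden and output neurons have a bias, or none has.

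The incoming weights, bias and outgoing weights of a neuron $i$ of hidden type $C$ form a vector $z_i$ in a space $U_C$. Give $U_C$ the form $\langle\cdot,\cdot\rangle$ that is $+1$ on the incoming and bias coordinates and $-1$ on the outgoing ones. Put
$$\mu_C=(\langle z_i,z_j\rangle)_{i,j},\qquad E_C(\theta)=\{z_1,\dots,z_{d_C}\}^\perp,\qquad e_C=\dim U_C-d_C .$$
Call $\theta$ **regular** if every $\mu_C$ is invertible. Then $E_C$ is nondegenerate of dimension $e_C$.

**Definition 3.2 (natural field).** A **natural field** consists of one polynomial vector field for each dimension vector $d=(d_C)$. These fields must annihilate $\mu=(\mu_C)$ and commute with the maps induced by isometric embeddings $\mathbb R^{d_C}\to\mathbb R^{d'_C}$.

The embeddings include permutations, sign changes and padding by zero neurons. Natural fields form a Lie algebra.

**Lemma 3.3 (test neurons).** *Let $X$ be natural. There are $A_C(\theta)\in\mathfrak{so}(U_C)$ and, for each arrow $\gamma:C\to C'$ between hidden types, bilinear forms $\omega_\gamma(\theta)$ on $U_C\times U_{C'}$, with the following property. Adjoin to $\theta$ new neurons $\varepsilon z$, $z\in U_C$, with weights $\varepsilon^2y$ between them. In the variables $(\theta,z,y)$, the field $X$ converges as $\varepsilon\to0$ to*
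$$\hat X:\qquad \dot\theta=X(\theta),\qquad \dot z=A_C(\theta)z,\qquad \dot y=\omega_\gamma(\theta)(z,z').$$
*The map $X\mapsto\hat X$ preserves brackets. Under $X$, the old neurons also satisfy $\dot z_i=A_Cz_i$.*

*Proof.* Equivariance under the sign change of each new neuron gives this form of the limit, except for a possible term $c(\theta)y$ in $\dot y$. When $z=z'=0$ and $y$ is the only new weight, conservation of $\mu$ says that $y^2$ is constant. Hence $c=0$. Naturality shows that $A_C$ and $\omega_\gamma$ do not depend on the other new neurons.

Conservation of $\langle z,z\rangle$ makes $A_C$ skew, and conservation of $\langle z,z_i\rangle$ then gives $\dot z_i=A_Cz_i$. Brackets commute with the rescaling and with limits of polynomial fields. ∎

Fix a Lie algebra $\mathfrak g$ of natural fields and a set $\mathcal A$ of arrows between hidden types.

**Definition 3.4 (fullness).** For regular $\theta$, define
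$$\mathrm{ev}^{\mathcal A}_\theta:\mathfrak g\to\ker D\mu(\theta)\ \oplus\ \bigoplus_C\Lambda^2E_C^*\ \oplus\bigoplus_{(C\to C')\in\mathcal A}E_C^*\otimes E_{C'}^* .$$
Its components are the **velocity** $X(\theta)$, the **rotations** $\langle A_C\cdot,\cdot\rangle|_{E_C}$, and the **edge forms** $\omega_\gamma|_{E_C\times E_{C'}}$. We say that $\mathfrak g$ is **$\mathcal A$-full at $d$** if this map is onto for some regular $\theta$. We say **full** when $\mathcal A$ contains all arrows between hidden types.

By semicontinuity, surjectivity at one regular point implies surjectivity at generic points. We identify $\Lambda^2E_C^*$ with $\mathfrak{so}(E_C)$.

**Lemma 3.5 (generation).** *Let $\theta$ be regular.*

1. *The rotations of the elements with zero velocity form a Lie subalgebra of $\mathfrak s=\bigoplus_C\mathfrak{so}(E_C)$.*
2. *If $\mathrm{ev}^\emptyset_\theta$ is onto, then the edge forms of the elements of its kernel form an $\mathfrak s$-invariant subspace.*
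3. *Suppose that $\mathrm{ev}^{\mathcal A}_\theta$ is onto and that an element of its kernel has $\omega_\gamma=\langle v,\cdot\rangle\langle v',\cdot\rangle$ with $v,v'$ non-null. Then $\mathrm{ev}^{\mathcal A\cup\{\gamma\}}_\theta$ is onto.*

*Proof.* If $X(\theta)=0$, then $A^X_C$ kills every $z_i$, so it preserves $E_C$. If also $Y(\theta)=0$, the rotation of $[X,Y]$ is the commutator of the rotations, up to sign. If moreover $Y$ has zero rotation, then $[X,Y]$ has the edge form
$$\omega^Y(A^Xz,z')+\omega^Y(z,A^Xz').$$
This proves (1) and (2). For (3), a non-null vector $v$ satisfies $\mathfrak{so}(E)v=v^\perp$, so $v\otimes v'$ generates the whole tensor product. ∎

### 3.2 From narrow to wide networks

**Lemma 3.6 (insertion).** *Let $B$ be a hidden type, and let $\mathcal A$ contain all arrows between $B$ and other hidden types. Assume that $e_B\ge1$ and that $e_C\ge1$ for each hidden neighbor $C$ of $B$. If $\mathfrak g$ is $\mathcal A$-full at $d$, it remains so when $d_B$ is increased by one.*

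*Proof.* Let $\mathrm{ev}^{\mathcal A}_\theta$ be onto, with target of dimension $N$. Choose a non-null $\nu\in E_B(\theta)$, and obtain $\theta_\varepsilon$ by adjoining the neuron $\varepsilon\nu$. This point is regular for small $\varepsilon\ne0$.

For each hidden neighbor $C$, the space $U_C$ gains one coordinate. There is a vector $p_C$ in the span of the old $z_i$ such that $\sigma_C=(\varepsilon p_C,1)$ is orthogonal to all neurons of type $C$. Thus
$$E_B(\theta_\varepsilon)=E_B(\theta)\cap\nu^\perp,\qquad E_C(\theta_\varepsilon)=E_C(\theta)\oplus\mathbb R\sigma_C,$$
and the other spaces are unchanged. Let $\mathrm{ev}'_\varepsilon$ be $\mathrm{ev}^{\mathcal A}_{\theta_\varepsilon}$ with those entries of the edge forms deleted that have some $\sigma_C$ as an argument.

*Step 1: the target of $\mathrm{ev}'_\varepsilon$ has dimension at most $N$.* Write the velocity of the new neuron as $\varepsilon\eta$. The equations for $\ker D\mu(\theta_\varepsilon)$ are
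$$D\mu(\theta)\,\delta\theta=O(\varepsilon^2),\qquad\langle\eta,z_i\rangle+\langle\nu,\delta z_i\rangle=0,\qquad\langle\eta,\nu\rangle=0,$$
where the error term is linear in $\eta$. By semicontinuity, the dimension of the kernel grows by at most $e_B-1$. The rotations at $B$ lose $e_B-1$ dimensions. For each neighbor $C$, the rotations gain $e_C$ dimensions and the retained edge entries lose $e_C$.

*Step 2: the limit has rank at least $N$.* Divide by $\varepsilon$ the velocity of the new neuron and the rotation entries with argument $\sigma_C$. By Lemma 3.3, the new coordinate of $A_C(\theta_\varepsilon)z$ is $\varepsilon\,\omega(\nu,z)+O(\varepsilon^2)$ for $z\in E_C(\theta)$. Here the arguments are ordered along the arrow joining $B$ and $C$. The rescaled map therefore converges to the map that records:

- $X(\theta)$ and $A_B\nu$;
- the old rotations and edge forms, with $E_B$ replaced by $E_B\cap\nu^\perp$;
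- the numbers $\pm\omega(\nu,z)+\langle A_Cz,p_C\rangle$ for $z\in E_C(\theta)$.

The term $\langle A_Cz,p_C\rangle=-\langle z,A_Cp_C\rangle$ is determined by $X(\theta)$. Hence the limit determines $\mathrm{ev}^{\mathcal A}_\theta(X)$.

*Step 3: the deleted entries.* Choose an $N$-dimensional subspace of $\mathfrak g$ on which the limit is injective. For small $\varepsilon$, the rescaled $\mathrm{ev}'_\varepsilon$ maps this subspace bijectively onto its target, with uniformly bounded inverse. In particular, $\mathrm{ev}^\emptyset_{\theta_\varepsilon}$ is onto.

Any prescribed retained edge entries are now attained by a bounded family $X_\varepsilon$ with zero velocity and rotation. The deleted entries of $X_\varepsilon$ are $O(\varepsilon)$, because at $\varepsilon=0$ they vanish by the sign change of the new neuron.

Take a non-null $v\in E_C(\theta)$. The infinitesimal rotation in the plane of $v$ and $\sigma_C$, suitably normalized, sends $\langle v,\cdot\rangle\otimes\varphi+O(\varepsilon)$ to $\langle\sigma_C,\cdot\rangle\otimes\varphi+O(\varepsilon)$. No arrow joins two neighbors of $B$, so for small $\varepsilon$ the forms obtained span all edge forms. Lemma 3.5(2) completes the proof. ∎

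**Theorem 3.7 (all widths).** *Suppose that $\mathfrak g$ is full at $d^0$. Suppose that at $d^0$ we have $e_C\ge1$ for every hidden type, and $e_C+e_{C'}\ge3$ for adjacent hidden types. Then $\mathrm{Lie}_\theta(\mathfrak g)=\ker D\mu(\theta)$ for generic $\theta$ and every $d\ge d^0$.*

*Proof.* For adjacent types, $d_C$ and $d_{C'}$ cancel in $e_C+e_{C'}$, so this sum never decreases when neurons are added.

Starting from $d^0$, apply Lemma 3.6 as long as some type with fewer than $d_C$ neurons has $e_C\ge2$. All $e_C$ stay positive. When this stops, the unfinished types have $e_C=1$, so no two of them are adjacent. Insert one more neuron in each. At a regular point, the neurons of each such type now form a basis of $U_C$.

Add the remaining neurons as zeros. The equations $D\mu=0$ make their velocities orthogonal to a basis, hence zero. The kernel is therefore unchanged and still equals the Lie closure. Apply Lemma 2.4. ∎

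## 4. Orbits of Deep Linear Networks

An affine or linear network is a block network with one hidden type per layer, and $\mu=\Delta$. Write $F(\theta)(x)=\Phi x+\psi$. Its laws are the first integrals of the natural fields
$$X_{kh}=\nabla\Phi_{kh},\qquad Y_k=\nabla\psi_k,$$
with the $Y_k$ absent in the linear case. Let $\mathfrak g$ be the Lie algebra that they generate. We start at width one, then treat networks with biases, and finally networks without them.

**Lemma 4.1 (width one).** *Let all hidden widths be one. Then $\mathfrak g$ is full for the affine network and $\emptyset$-full for the linear network.*

The proof is in Appendix A.1.

### 4.1 Networks with biases

**Theorem 4.2 (affine networks).** *For every depth and all widths, $\mathrm{Lie}_\theta(\mathfrak g)=\ker D\Delta(\theta)$ generically. Hence $\Delta$ is complete at generic $\theta$.*

*Proof.* At width one, every $e_l\ge2$. Apply Lemma 4.1, Theorem 3.7 and Lemma 2.4. ∎

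### 4.2 Networks without biases

**Lemma 4.3 (one more arrow).** *Consider a linear network with $n_0\ge2$. Let its hidden widths be two in the layers below $m$ and one from layer $m$ on, where $1\le m\le L-2$. If $\mathfrak g$ is $\mathcal A$-full for $\mathcal A=\{l\to l+1:1\le l<m\}$, then it is $(\mathcal A\cup\{m\to m+1\})$-full.*

The proof is in Appendix A.2.

**Proposition 4.4.** *For a linear network, $\mathrm{Lie}_\theta(\mathfrak g)=\ker D\Delta(\theta)$ generically if $L=2$. The same holds if all hidden widths are at least two and $\max(n_0,n_L)\ge2$.*

*Proof.* If $L=2$, there are no arrows between hidden types, so Lemma 4.1 and Theorem 3.7 apply directly.

Otherwise, transpose the network if necessary so that $n_0\ge2$. Start from Lemma 4.1. For $m=1,\dots,L-1$, apply Lemma 4.3 if $m\le L-2$, and then insert a neuron in layer $m$ by Lemma 3.6. All $e_l$ remain positive. We obtain fullness at hidden widths two. There, $e_l+e_{l+1}$ is the sum of the widths of layers $l-1$ and $l+2$, which is at least three. Apply Theorem 3.7. ∎

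Cut a general linear network at its hidden layers of width one. This gives **segments** $1,\dots,r$, each a linear network that may have no hidden layer. Call a segment **scalar** if both its ends have width one. Put $\rho_j=1$ if segment $j$ is scalar. Otherwise, let $\rho_j$ be the generic dimension of the kernel of the differential of its own balance matrices.

**Theorem 4.5 (linear networks).** *The generic orbit of a linear network has dimension $1+\sum_j(\rho_j-1)$. The map $\Delta$ is complete at generic $\theta$ if and only if no scalar segment has two or more hidden layers.*

*Proof.* Let $D_j$ be the Lie closure of segment $j$ alone. By Proposition 4.4, $\dim D_j=\rho_j$ generically. Let $t_j$ be the squared norm of the first weight matrix of the segment. We claim that generically
$$\mathrm{Lie}_\theta(\mathfrak g)=\Big\{(v_j)\in\bigoplus_jD_j:\ dt_1(v_1)=\dots=dt_r(v_r)\Big\}.\tag{1}$$

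Assume $r\ge2$ and factor $\Phi=\Phi_r\cdots\Phi_1$. Here $\Phi_1$ is a row, $\Phi_r$ is a column, and the other factors are scalars. On each segment, a generator of $\mathfrak g$ is a combination of the generators of that segment. It also preserves each $t_j-t_{j+1}$, which is a sum of traces of balance matrices. This proves the inclusion $\subseteq$.

Conversely, $Z_j=\frac12\nabla\log\|\Phi_j\|$ satisfies $Z_jt_j=1$. The generators of segment $j$ are spanned by $Z_j$ and by fields $Y$ with $Yt_j=0$. The latter arise only in the first and last segments, by pairing $\Phi_1$ or $\Phi_r$ with vectors orthogonal to it. These $Y$, and the field $Z=\sum_jZ_j=\frac12\nabla\log\|\Phi\|$, are combinations of the generators of $\mathfrak g$.

Since $[Z,Y]=[Z_j,Y]$, the closure contains all iterated brackets of $Z_j$ and the $Y$, except possibly $Z_j$ itself. These brackets span $D_j\cap\ker dt_j$. Together with $Z$, they give (1) and the dimension formula.

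The space $\ker D\Delta$ has the same description as (1), with each $D_j$ replaced by the kernel for that segment. Hence $\Delta$ is complete exactly when it is complete for each segment. By Proposition 4.4, only a scalar segment $W_1,\dots,W_p$ with $p\ge3$ can fail. Its orbits are curves, so it suffices to find a second field that preserves its balances.

Differentiate the scalar $W_p\cdots W_3W_2W_2^\top W_2W_1$ with respect to each factor. Add the results, giving the factor $W_2^\top$ a minus sign. At a junction between two factors, write the scalar as $u^\top v$. The two factors contribute $uv^\top+vu^\top$ and its negative to the balance of that layer. So the resulting field preserves $\Delta$.

Its $W_1$-component is $W_2^\top W_2g$, where $g$ is the $W_1$-component of the generator of the segment. These two vectors are generically independent, because both dimensions of $W_2$ are at least two. ∎

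The smallest exception has widths $(1,2,2,1)$. It has seven independent local laws but only six balances, as an elementary count shows. Theorem 4.5 says that such scalar segments are the only obstruction.

## 5. Conservation Laws of Deep ReLU Networks

Near almost every parameter, the gradients of a ReLU network are those of finitely many affine subnetworks that share weights. This is the gated linear viewpoint of [16]. We proceed in three steps:

1. Use Theorem 4.2 to obtain simple fields for each subnetwork.
2. Split these fields along the overlaps between subnetworks (Lemma 5.3).
3. Apply Theorem 3.7 to the split fields (Proposition 5.4).

**Definition 5.1 (patterns, idle parameters and twins).** A **pattern** $s$ consists of a subset $s_l$ of each hidden layer, together with all terminal neurons. It is **live** if no $s_l$ is empty. It is **realized at $\theta$** if, for some input, the hidden pre-activations are positive on $s$ and negative off $s$.

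Let $\mathcal S$ be a nonempty family of live patterns.

- A weight is **idle** if no pattern in $\mathcal S$ contains both its endpoints.
- A bias is **idle** if no pattern in $\mathcal S$ contains its neuron.
- Two neurons in the same hidden layer are **twins** if they lie in exactly the same patterns of $\mathcal S$, and in at least one. The equivalence classes are called **classes**.

Define
$$H_{\mathcal S}=\big(\text{idle parameters};\ \ (\Delta_l)_{ij}\text{ for twins }i,j,\text{ including }i=j\big).$$

Each pattern $s$ defines an affine network $F^s$ on its own neurons, with balance matrices $\Delta^s$. Let $\mathcal F_s$ be its generators, extended by zero to the other parameters. Put $\mathcal F_{\mathcal S}=\bigcup_{s\in\mathcal S}\mathcal F_s$.

These fields annihilate $H_{\mathcal S}$. Indeed, each class is contained in $s$ or disjoint from it. In the first case, its block of $\Delta$ differs from its block of $\Delta^s$ by parameters that $\mathcal F_s$ does not move. In the second case, $\mathcal F_s$ moves none of its parameters.

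### 5.1 Rank of the Lie closure

For neurons $i,j$ in consecutive layers, joined by the weight $w_{ji}$, define
$$T_{ij}=\bar b_i\bar b_j\,\partial_{w_{ji}}+w_{ji}\bar b_j\,\partial_{b_i}-w_{ji}\bar b_i\,\partial_{b_j},\qquad T_{I,J}=\sum_{i\in I,\ j\in J}T_{ij}.$$
Here $\bar b_i=b_i$ for a hidden neuron. For a terminal neuron, $\bar b_i=1$ and the derivative in its bias is omitted. These fields, and the one used for Theorem 4.5, are modeled on the Hamiltonian fields of necklace Lie algebras [2, 5]. The balances play the role of the moment map, as in [9].

For hidden sets $I,J$, the field $T_{I,J}$ reads
$$\dot W=b_Jb_I^\top,\qquad \dot b_I=W^\top b_J,\qquad \dot b_J=-Wb_I.$$
It preserves $b_Ib_I^\top-W^\top W$ and $WW^\top+b_Jb_J^\top$. If one side is a single terminal neuron, it preserves the matrix on the hidden side.

Theorem 4.2 therefore shows that $T_{s_l,s_{l+1}}$ is available for $\mathcal F_{\mathcal S}$ whenever $s\in\mathcal S$. Here a terminal layer is replaced by any one of its neurons. The derivatives in the output biases are available for the same reason.

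**Lemma 5.2.** *Fix signs $\iota,\iota'$. Let $\Sigma$ be a small piece, through a generic point, of a level set of*
$$(W,b,b')\mapsto\big(WW^\top+\iota\,bb^\top,\ \ W^\top W+\iota'\,b'b'^\top\big).$$
*If a linear form $v^\top b$ is constant on $\Sigma$, then it vanishes on $\Sigma$. The same holds if $b'$ and the second component are omitted.*

*Proof.* For a vector $p$ and a skew matrix $\Omega$, put $\delta b=-\iota Wp$ and $\delta W=bp^\top+W\Omega$. This preserves the first component. With $y=W^\top b$, the second component varies by
$$py^\top+yp^\top+[W^\top W,\Omega]+\iota'\big(\delta b'\,b'^\top+b'\,\delta b'^\top\big).$$

Work in an eigenbasis of $W^\top W$. Generically, its nonzero eigenvalues are simple and $b'$ has nonzero coordinates on their eigenvectors. Choose $\delta b'\in\operatorname{range}W^\top$ to cancel the corresponding diagonal entries. The block on $\ker W$ vanishes, and a suitable $\Omega$ cancels all remaining entries.

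Thus $\Sigma$ has a tangent vector of this form for every $p$, at each of its points. Differentiating $v^\top b$ gives $W^\top v=0$ on $\Sigma$. Differentiating this identity gives $(b^\top v)\,p=0$. ∎

**Lemma 5.3 (splitting).** *Let $T_{I,J}$ be available and let $s\in\mathcal S$. If $I$ is hidden, then $T_{I\setminus s,J}$ and $T_{I\cap s,J}$ are available. The analogous statement holds for $J$.*

*Proof.* Let $I$ lie in layer $l$, and let $h$ be an analytic first integral near a generic $\theta$. By Theorem 4.2 and Lemma 2.4,
$$h=G(\Delta^s,\ \text{parameters outside }s)$$
for an analytic $G$.

Let $\Sigma$ be the set near $\theta$ on which $\Delta^s$ is constant and only the $s$-entries of $b_{l-1},W_l,b_l$ vary. It has the form in Lemma 5.2, with $b$ the $s$-part of $b_l$. For $l=1$ there is no $b_0$, and the last sentence of that lemma applies.

The partial derivatives of $G$ are constant on $\Sigma$. By the chain rule, the derivatives of $h$ in $W_{l+1}$, in $b_{l+1}$, and in $b_i$ for $i\in I\setminus s$ are constant on $\Sigma$. For $i\in I\cap s$, the derivative in $b_i$ is a linear form in $b$.

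Consequently, $T_{I\setminus s,J}h$ is constant on $\Sigma$, while $T_{I\cap s,J}h$ is a linear form in $b$. Their sum is zero. By Lemma 5.2, both vanish.

For $J$, vary the $s$-entries of $b_{l+1},W_{l+2},b_{l+2}$ instead, omitting the last if it is an output bias. Then apply Lemma 5.2 with $W=W_{l+2}^\top$. ∎

**Proposition 5.4 (families of subnetworks).** *For every nonempty family $\mathcal S$ of live patterns, $\mathrm{Lie}_\theta(\mathcal F_{\mathcal S})=\ker DH_{\mathcal S}(\theta)$ generically.*

*Proof.* Form a block network whose hidden types are the classes. Join two types in consecutive layers when some pattern of $\mathcal S$ contains both. Its parameters are exactly the non-idle ones, and every hidden type has an incoming and an outgoing arrow.

By repeated splitting, $T_{C,C'}$ is available for every arrow $C\to C'$. These fields and the derivatives in the output biases are natural. Let $\mathfrak t$ be the Lie algebra that they generate. We show that $\mathfrak t$ is full when all $d_C=1$.

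Work at the point where all weights are zero and all hidden biases equal one. There, $E_C$ is spanned by the weight coordinates. The velocities of the generators span $\ker D\mu$.

For a directed path $P$ from a type $C_0$ to a type $C_p$, with weight matrices $W_1,\dots,W_p$, consider the function
$$\bar b_{C_p}^\top W_p\cdots W_1\bar b_{C_0}.$$
Let $T_P$ be its gradient, with the sign of the $b_{C_p}$-component reversed. For one arrow this is $T_{C,C'}$. If $P$ ends at a hidden type $C$, direct differentiation gives $[T_P,T_{C,C'}]=-T_{P'}$, where $P'$ is $P$ extended by $C\to C'$. So every $T_P$ lies in $\mathfrak t$.

For a path $C_0\to C\to C_2$, the field $T_P$ has zero velocity. Its only nonzero rotation interchanges the coordinates of $E_C$ belonging to $C_0$ and $C_2$. Such elements generate $\mathfrak{so}(E_C)$.

For a path $C_0\to C\to C'\to C_3$, the field $T_P$ has zero velocity and rotation. Its only nonzero edge form is on $C\to C'$. This form is the product of the $C_0$-coordinate and the $C_3$-coordinate. By Lemma 3.5, $\mathfrak t$ is full.

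Every $e_C\ge2$, so Theorem 3.7 gives $\mathrm{Lie}_\theta(\mathfrak t)=\ker D\mu$ for the actual class sizes. Extended by zero on the idle parameters, this space is $\ker DH_{\mathcal S}$. ∎

### 5.2 All conservation laws

**Theorem 5.5 (laws of deep ReLU networks).** *Consider a ReLU network with biases, of any depth and widths. There is a closed set of measure zero outside which the following holds. If $F(\theta)$ is not constant and $\mathcal S$ is the family of live patterns realized at $\theta$, then $H_{\mathcal S}$ is complete at $\theta$.*

*Proof.* The parameters that realize a given pattern form an open semialgebraic set. Remove the boundaries of these finitely many sets. The family $\mathcal R$ of all realized patterns is then locally constant.

Also remove the zeros of the constant term of each pre-activation, computed in each pattern. These terms are nonzero polynomials, since each contains the neuron's own bias. Call an input **strict** if no hidden pre-activation vanishes there. Strict inputs are now dense.

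Finally, remove the non-generic sets in Proposition 5.4 and Lemma 2.4, for each of the finitely many possible families.

*Step 1: reduction to polynomial fields.* For $s\in\mathcal R$, the inputs realizing $s$ form a nonempty open set. The gradients at these inputs therefore span the values of $\mathcal F_s$.

Suppose that an input $x$ is not strict but $F(\cdot)(x)$ is $C^2$ near the parameter. Small changes of the biases make $x$ strict, with a pattern in $\mathcal R$. By continuity, its gradient lies in the span of some $\mathcal F_s$ with $s\in\mathcal R$. Thus the laws near $\theta$ are exactly the first integrals of $\bigcup_{s\in\mathcal R}\mathcal F_s$.

*Step 2: patterns that are not live.* The family $\mathcal S$ is nonempty. Otherwise $F(\theta)$ would take finitely many values on a dense set, and so be constant.

Let $s\in\mathcal R$ have last empty layer $k$. The output $a_k(x)$ of that layer is continuous, vanishes somewhere, and is not constant. So for small $\varepsilon>0$ it takes infinitely many values on the open set
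$$O=\{x:\ 0<|a_k(x)|<\varepsilon\}.$$
Strict inputs with an empty layer at or below $k$ give only finitely many values of $a_k$. Hence some strict input in $O$ has no such empty layer. For small $\varepsilon$, its pattern agrees with $s$ above layer $k$, and so it is live.

The fields $\mathcal F_s$ move only parameters among the neurons of $s$ above layer $k$. By the previous paragraph, these parameters are not idle, and each $s_l$ with $k<l<L$ is a union of classes. Since $\mathcal F_s$ preserves $\Delta^s$, it annihilates $H_{\mathcal S}$.

*Step 3: conclusion.* The components of $H_{\mathcal S}$ are laws by Steps 1 and 2. Conversely, every law is a first integral of $\mathcal F_{\mathcal S}$. Proposition 5.4 and Lemma 2.4 make it a function of $H_{\mathcal S}$. ∎

**Corollary 5.6 (the classical laws).** *Consider any ReLU network with biases, and let $\kappa=(\kappa_i)$.*

1. *At almost every $\theta$ with $F(\theta)$ non-constant, $\kappa$ is complete if and only if there are no idle parameters and no distinct twins.*
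2. *This condition holds on a nonempty open set.*
3. *Every analytic law on $\mathbb R^M$ is locally a function of $\kappa$ wherever the hidden biases are nonzero. Every polynomial law is a polynomial in $\kappa$.*

*Proof.* (1) Sufficiency is Theorem 5.5. For necessity, every $T_{ij}$ annihilates $\kappa$. On the other hand, each weight and each off-diagonal entry of $\Delta$ is generically moved by some $T_{ij}$. An idle bias comes with idle weights.

(2) Set all weights to one, and take the inputs $x=(\tau,0,\dots,0)$ with $0\le\tau\le1$. Give the first neuron of each hidden layer bias one, so that it is always active. By induction on the layers, every pre-activation is strictly increasing in $\tau$.

Choose the bias of neuron $i\ge2$ so that it switches on at $\tau=1/i$. The resulting live patterns separate any two neurons of a layer, and $\tau=1$ activates all neurons. These patterns stay realized under small perturbations.

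(3) By (1) and (2), an analytic law $h$ is annihilated on an open set by every $T_{ij}$ and by the derivatives in the output biases. By analyticity, this holds everywhere. Where the hidden biases are nonzero, these fields span $\ker D\kappa$. This gives the first claim.

If $h$ is a polynomial, let $g$ be its restriction to the hidden biases, with all other parameters zero. Near the point where the hidden biases equal one and the rest vanish, $h=g\big((\sqrt{\kappa_i})_i\big)$.

The $\kappa_i$ are non-proportional quadratic forms of rank at least three, hence irreducible. So the square-free products of the $\sqrt{\kappa_i}$ are linearly independent over the rational functions. Thus $g$ is even in each variable, and $h$ is a polynomial in $\kappa$. ∎

## 6. Discussion

### 6.1 Hidden symmetries and global laws

Hidden symmetries can far outnumber conservation laws. Take widths $(1,n,n,1)$ and the open set from Corollary 5.6(2), with all weights positive. Every pre-activation is monotone in $x$, so at most $2n+1$ patterns are realized. The gradients therefore span at most $4n+2$ of the $n^2+4n+1$ dimensions. Nevertheless, the $2n$ classical laws are complete at almost every point of this set. Such cases cannot be reached through identifiability.

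Analyticity cannot be weakened to smoothness in Corollary 5.6(3). If $L\ge3$, a second-layer neuron whose incoming weights and bias are all negative is never active. A bump function of these parameters, supported in the negative orthant, is a smooth law on $\mathbb R^M$. It is not a function of $\kappa$.

### 6.2 Scope

Theorem 5.5 is local and holds almost everywhere. It does not describe the exceptional parameters, such as those where the realized patterns change, or parameters that represent constant functions. The proof uses the biases, and ReLU networks without biases are not covered. We also make no claim about the connectedness of the level sets.

## 7. Conclusions

We have answered the completeness question for deep linear networks, and for deep ReLU networks with biases, at every depth and for all widths. For ReLU networks, the answer depends only on which neurons the realized live patterns contain. The main tool, Theorem 3.7, reduces a rank computation at arbitrary width to one at a fixed small width. Since it is stated for general layered graphs, it may also apply to other architectures built from linear blocks.

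## Appendix A. Proofs

### A.1 Proof of Lemma 4.1

**A reference trajectory.** Choose distinct $\delta_1,\dots,\delta_L>0$. Give the path from input 1 to output 1 the weights $w_l=\sqrt{2t+\delta_l}$, and set all other parameters to zero. Put $q_l=w_{l+1}\cdots w_L$. Along this curve, $X=X_{11}$ equals $q_0\,d/dt$. We prove surjectivity at $t=0$.

Write $(a,c)$ for the incoming and outgoing path coordinates in $U_l$. The real neuron is $z_l=(w_l,w_{l+1})$, and $\mu_l=\delta_l-\delta_{l+1}\ne0$. The vector $v_l=(w_{l+1},w_l)$ satisfies $\langle v_l,v_l\rangle=-\mu_l$. Together with the off-path coordinate vectors, it forms an orthogonal basis of $E_l$.

On test neurons and test edges, $\hat X$ acts by
$$\dot a=\frac{q_0\,c}{w_lw_{l+1}},\qquad\dot c=\frac{q_0\,a}{w_lw_{l+1}},\qquad\dot y=\frac{q_0\,a\,c'}{w_lw_{l+1}w_{l+2}} .$$
It transports this basis along the curve, and it annihilates every off-path coordinate.

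We use the following principle. Suppose that $t$-dependent linear functionals $\chi_1,\dots,\chi_m$ on $\mathfrak g$ satisfy
$$\chi_i([X,Z])=q_0\,\frac{d}{dt}\chi_i(Z).\tag{2}$$
If the analytic functions $\chi_i(Z)$ are linearly independent for some $Z$, then the values of $(\chi_i)$ at $t=0$ on the fields $\mathrm{ad}_X^nZ$ span $\mathbb R^m$. The component of $\hat Z$ in an off-path coordinate of $\theta$ or of $v_l$ satisfies (2).

Three kinds of sign change fix the curve and $X$. One may flip all parameters of an input $h\ge2$, all parameters of an output $k\ge2$, or all biases. Each generator has a definite parity under each flip. An entry of $\mathrm{ev}(\mathrm{ad}_X^nZ)$ can be nonzero only if it has the same parities as $Z$.

**Other inputs and outputs.** For $Z=X_{1h}$ with $h\ge2$, parity leaves one velocity entry and one rotation entry. They are the velocity of the weight from input $h$, and the rotation of $v_1$ toward that coordinate. Their values $q_1$ and $w_1q_2$ are independent, so both entries can be prescribed. The fields $X_{k1}$ with $k\ge2$ are treated symmetrically.

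Without biases, these velocities and $X$ span $\ker D\mu$. The rotations of $v_l$ toward the off-path coordinates generate $\mathfrak{so}(E_l)$. By Lemma 3.5(1), the linear network is $\emptyset$-full.

**Biases.** For $k\ge2$, the velocity of $Y_k$ is the $k$-th output bias direction. Let $\beta_l\in E_l$ be the bias coordinate vector. The entries with the parity of $Y_1$ are:

- the velocities $B_l$ of the biases on the path, for $1\le l\le L$;
- $R_l=\langle A_lv_l,\beta_l\rangle$, for $1\le l\le L-1$;
- $S_l=\omega(\beta_l,v_{l+1})$ and $S'_l=\omega(v_l,\beta_{l+1})$, for $1\le l\le L-2$.

The functionals $B_l$ and $R_l$ satisfy (2). Since $A_l$ is skew, the path part of $A_l\beta_l$ is $(R_lv_l-B_lz_l)/\mu_l$. Let $\eta_l$ be a primitive of $w_{l+1}/(w_lw_{l+2})$. Evaluating $[\hat X,\hat Z]$ on the test edges gives
$$S_l([X,Z])=q_0\Big(\frac{dS_l}{dt}+\frac{B_l/w_{l+2}-R_l\eta_l'}{\mu_l}\Big),$$
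$$S'_l([X,Z])=q_0\Big(\frac{dS'_l}{dt}+\frac{B_{l+1}/w_l-R_{l+1}\eta_l'}{\mu_{l+1}}\Big).$$
Since $dw_l/dt=1/w_l$, the corrected functionals
$$\tilde S_l=S_l+\frac{B_lw_{l+2}-R_l\eta_l}{\mu_l},\qquad\tilde S'_l=S'_l+\frac{B_{l+1}w_l-R_{l+1}\eta_l}{\mu_{l+1}}$$
also satisfy (2).

For $Z=Y_1$, we have $B_l=q_l$, $R_l=w_lq_{l+1}$, $S_l=w_{l+1}q_{l+2}$ and $S'_l=0$. Let $K=\mathbb R(t,w_1,\dots,w_L)$. The square-free monomials in the $w_l$ form a basis of $K$ over $\mathbb R(t)$, and the $B_l$ and $R_l$ are distinct such monomials.

We claim that $1,\eta_1,\dots,\eta_{L-2}$ are linearly independent over $K$. By Ostrowski's theorem [14], if primitives of elements of $K$ are algebraically dependent over $K$, then some nontrivial constant combination $\sum_lc_l\eta_l$ lies in $K$.

Differentiate such a relation, and take the component on the monomial $w_lw_{l+1}w_{l+2}$. With the cubic $\pi=(w_lw_{l+1}w_{l+2})^2$, this gives a rational function $\rho$ satisfying
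$$\rho'\pi+\tfrac12\rho\pi'=c_l\,w_{l+1}^2 .$$
The roots of $\pi$ are simple, so a pole of $\rho$ would be a pole of the left side. Hence $\rho$ is a polynomial. If $\rho\ne0$, the left side has degree $\deg\rho+2$, whereas the right side has degree at most one. Thus every $c_l=0$, which proves the claim.

Now take a linear relation among the values of $B_l,R_l,\tilde S_l,\tilde S'_l$ on $Y_1$. The coefficient of $\eta_l$ is a combination of $R_l$ and $R_{l+1}$, and it must vanish. So no $\tilde S_l$ or $\tilde S'_l$ occurs, and the relation is trivial.

Hence all entries $B_l,R_l,S_l,S'_l$ can be prescribed, with the other entries zero. This supplies the missing velocities and generating rotations. It also supplies the edge forms $\langle\beta_l,\cdot\rangle\langle v_{l+1},\cdot\rangle$. Lemma 3.5 shows that the affine network is full. ∎

### A.2 Proof of Lemma 4.3

Put $P=W_{m-1}\cdots W_1$, with $P=I$ if $m=1$. Choose $\theta$ such that $\mathrm{ev}^{\mathcal A}_\theta$ is onto, $\operatorname{rank}P\ge2$, $W_mP\ne0$ and $\mu_m<0$. Since $U_m$ has only one negative coordinate, $E_m$ is positive definite.

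Rotations of the output space preserve $\mathfrak g$. We may therefore assume that $W_L$ is supported on output 1, and that the scalar weights $w_{m+1},\dots,w_L$ along that path are positive.

We use only the fields $X_\alpha=\sum_h\alpha_hX_{1h}$. They keep the other output weights at zero and preserve $w_j^2-w_{m+1}^2$ for $j>m+1$. They transport the test neurons $v_j=(w_{j+1},w_j)$ for $j>m$, and they do not involve the coordinates of the other outputs.

Let $\xi$ collect $W_1,\dots,W_m,w_{m+1}$, test neurons forming bases of $E_1,\dots,E_m$, and the test edges between them. Let $y$ collect the test edges from the basis of $E_m$ to $v_{m+1}$. Put $t=w_{m+1}^2$ and $\delta=w_{m+2}^2-t$. After division by $w_{m+2}\cdots w_L$, the extended fields take the form
$$V_\alpha(\xi)+f(t)\,\lambda_\alpha(\xi)\cdot\partial_y,\qquad f(t)=(t+\delta)^{-1/2},\qquad\lambda_\alpha=w_{m+1}\big(a_i^\top P\alpha\big)_i .$$
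Here the $a_i$ are the incoming parts of the basis of $E_m$. Neither $V_\alpha$ nor $\lambda_\alpha$ depends on $\delta$.

We have $V_\alpha t=2w_{m+1}W_mP\alpha$. Letting $\alpha$ depend on $\xi$, choose a field $X$ of this form with $Xt=1$. Choose another field $Y$ with $Yt=0$ and $P\alpha\ne0$. Then $\lambda_Y\ne0$. Otherwise $(P\alpha,0)$ would be orthogonal to $E_m$, and hence a multiple of the real neuron, whose outgoing weight is nonzero.

By induction on $n$, the field $\mathrm{ad}_X^nY$ annihilates $t$, and its $\xi$-component does not depend on $\delta$. Its $y$-component is
$$f^{(n)}(t)\,\lambda_Y+\sum_{j<n}f^{(j)}(t)\,\lambda_{n,j}(\xi),$$
with coefficients independent of $\delta$.

At the chosen point, the $\xi$-components lie in a finite-dimensional space. So some combination $\sum_{n\le N}c_n\,\mathrm{ad}_X^nY$ with $c_N\ne0$ has zero $\xi$-component there. The functions $\delta\mapsto f^{(j)}(t)$ are linearly independent. Hence the $y$-component of this combination is nonzero for all but finitely many $\delta$. Perturb $w_{m+2}$ to avoid these values, keeping $\mathrm{ev}^{\mathcal A}_\theta$ onto.

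The resulting vector lies in the Lie closure of the $\hat X_\alpha$, so it is the extended value of an element of $\mathfrak g$. This element has zero velocity, zero rotation and zero edge forms on $\mathcal A$. Its edge form on $m\to m+1$ is $\langle v,\cdot\rangle\langle v_{m+1},\cdot\rangle$ with $v\ne0$. Both vectors are non-null, so Lemma 3.5(3) applies. ∎
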